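\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
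\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\Rt}{\widetilde{\mathcal R}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\bfm}{{\boldsymbol m}}
\newcommand{\bfb}{{\boldsymbol b}}
\newcommand{\ee}{\mathbf e}

\title{Intersection cohomology of character varieties\\
by translation of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ballandras' formula for the intersection Betti
numbers of generic character varieties with monodromies of arbitrary Jordan
type. The point is to compare a resolution of such a variety with a character
variety for semisimple classes. We do this by moving each logarithmic
connection along a straight line $\nabla+t\phi$, on a fixed parabolic bundle.
The comparison uses no harmonic metric, no stability condition and no cell
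decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge0$ with $k\ge1$
punctures $p_1,\dots,p_k$, and let $\mathcal C_1,\dots,\mathcal C_k$ be
conjugacy classes in $\GL_n=\GL_n(\C)$. Write $\bsig$ for their eigenvalues
and $\bmu$ for their Jordan types. The character variety $\M_{\bmu,\bsig}$ is
the affine quotient, under simultaneous conjugation, of the variety of
solutions of
\begin{equation}\label{eq:relation}
[A_1,B_1]\cdots[A_g,B_g]\,X_1\cdots X_k=\Id
\end{equation}
with $A_i,B_i\in\GL_n$ and $X_j\in\overline{\mathcal C}_j$. Even when the
eigenvalues are generic (Definition \ref{def:generic}) it is usually singular.
The invariant of interest is
\[
P_c(\M_{\bmu,\bsig},v)=\sum_i\dim IH^i_c(\M_{\bmu,\bsig})\,v^i .
\]
We take rational coefficients; $\ell$-adic coefficients give the same
dimensions. The polynomial of an empty variety is $0$.

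\subsection{Earlier work}

\subsubsection{Semisimple monodromies}
Hausel, Letellier and Rodriguez-Villegas \cite{HLV} built a symmetric function
$\HH_n(z,w)$ out of Macdonald polynomials. They conjectured that it gives the
mixed Hodge polynomials of the generic character varieties with semisimple
classes, and proved the statement for $E$-polynomials. Following Schiffmann's
work \cite{Sch} on the case of one central monodromy, Mellit \cite{Mel} proved
the statement for Poincar\'e polynomials.

\subsubsection{Arbitrary Jordan types}
Letellier \cite{Let} extended the conjecture to the intersection cohomology of
all the $\M_{\bmu,\bsig}$. He also introduced resolutions
$\Mt_{\bmu,\bsig}\to\M_{\bmu,\bsig}$ and decomposed their cohomology by
Springer theory. Ballandras \cite{Bal} then proved Letellier's conjecture for
Poincar\'e polynomials. The main step of his proof is a diffeomorphism between
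$\Mt_{\bmu,\bsig}$ and a character variety with semisimple classes. It goes
twice through non-Abelian Hodge theory \cite{Sim}, with a change of parabolic
weights in between, and is built on the gauge-theoretic moduli spaces of
Biquard--Boalch \cite{BB}. Non-Abelian Hodge theory is also used for
non-semisimple classes in the recent papers of Shu \cite{Shu} on
irreducibility and of Su \cite{Su} on the $P=W$ conjecture.

Two other ways of moving the eigenvalues are known. One degenerates
connections to Higgs bundles inside a moduli space of $\lambda$-connections,
see Komyo \cite{Kom}. The other is due to Mellit \cite[Section 8]{MelCell}.
From a cell decomposition based on braid varieties, he deduces that cohomology
is locally constant in the eigenvalues at one puncture with a full flag, the
other classes being semisimple.

\subsection{The Poincar\'e polynomial and the idea of the proof}

We reprove the main theorem of \cite{Bal}. The notation is explained in
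Section \ref{sec:background}.

\begin{theorem}[Ballandras]\label{th:main}
For every generic $k$-tuple of conjugacy classes,
\[
P_c(\M_{\bmu,\bsig},v)=v^{d_\bmu}\left\langle s_{\bmu'},\HH_n(-1,v)\right\rangle .
\]
\end{theorem}

We start from the same two earlier results as Ballandras, namely Mellit's
formula and Letellier's decomposition, and we end with the same triangular
inversion. What we replace is the construction of the diffeomorphism. Only an
isomorphism of cohomology is needed, and it has a linear explanation.

A point of the resolution is a bundle $E$ with flags $F$ at the punctures and
a logarithmic connection $\nabla$. By genericity $(E,F)$ is indecomposable.
Serre duality then provides a Higgs field $\phi$ on $(E,F)$ whose residue has
any prescribed eigenvalues with total sum zero. The rule
\[
(E,F,\nabla,\phi)\longmapsto(E,F,\nabla+t\phi,\phi)
\]
moves the eigenvalues of the monodromy and is obviously invertible. The
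possible choices of $\phi$ form an affine space, so forgetting $\phi$ is
harmless for compactly supported cohomology, one stratum at a time.

The existence of $\phi$ is the argument of Weil \cite{Weil} and Atiyah
\cite{Ati} for the existence of connections, in the parabolic form found in
Biswas \cite{Bis} and Crawley-Boevey \cite[Theorem 7.1]{CB}. Fibrations in
affine spaces over indecomposable objects have been used to count points and
to compute motivic classes \cite{CBVdB,FSS}. The idea of checking independence
of the eigenvalues on strata is in \cite{MelCell}. Our contribution is the
observation that these ideas together compare the cohomology groups directly,
with no appeal to purity. Note that the proof of Mellit's formula, which we
quote, does use non-Abelian Hodge theory for semisimple classes.

\subsection{Plan}
Section \ref{sec:background} fixes the notation and states the results that we
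quote. The resolution is compared with a semisimple character variety in
Section \ref{sec:comparison}. Theorem \ref{th:main} is deduced in
Section \ref{sec:computation}.

\section{Background}\label{sec:background}

\subsection{Compactly supported cohomology and families of bundles}

We use four standard properties of $H^*_c$ for locally compact Hausdorff
spaces.
\begin{itemize}
\item[(H1)] A closed subset $Z\subset Y$ gives a long exact sequence
\[\cdots\to H^i_c(Y\setminus Z)\to H^i_c(Y)\to H^i_c(Z)\to\cdots.\]
\item[(H2)] If $Y$ is an increasing union of open sets $U_r$, then
$H^*_c(Y)=\varinjlim H^*_c(U_r)$.
\item[(H3)] If $Z\to Y$ is a complex affine bundle of rank $a$, then
$H^{*+2a}_c(Z)\cong H^*_c(Y)$.
\item[(H4)] $H^*_c(Y\times[0,1))=0$.
\end{itemize}

We also use Grauert's theorems on semicontinuity and base change.

\begin{theorem}[{\cite[Chapter 10, \S5]{GR}}]\label{th:grauert}
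Let $S$ be a reduced complex space and $\mathcal V$ a holomorphic vector
bundle on $S\times\Sigma$. The sets
$\{y\in S\mid \dim H^0(\Sigma,\mathcal V_y)\ge r\}$ are closed and analytic.
Over the locus where this dimension equals $r$, the spaces
$H^0(\Sigma,\mathcal V_y)$ form a vector bundle: locally they have bases
depending holomorphically on $y$.
\end{theorem}

\subsection{Conjugacy classes and symmetric functions}

\begin{notations}
The distinct eigenvalues of $\mathcal C_j$ are
$\sigma^j_1,\dots,\sigma^j_{l_j}$. The sizes of the Jordan blocks for
$\sigma^j_i$ form a partition $\mu^{j,i}$, with transpose $(\mu^{j,i})'$.
Put $\bsig=(\sigma^j_i)$ and $\bmu=(\mu^{j,i})$. We write
$\brho\preceq\bmu$ if each $\rho^{j,i}$ has the same size as $\mu^{j,i}$ and
is dominated by it.

A \emph{flag type} is a family $\bfm=(m^j_a)$ of positive integers with
$\sum_a m^j_a=n$ for $1\le j\le k$. The flag type of $\bmu$ is obtained by
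listing, for each $j$, the parts of $(\mu^{j,1})',\dots,(\mu^{j,l_j})'$. Put
\[
d(\bfm)=(2g-2+k)n^2+2-\sum_{j,a}(m^j_a)^2 ,
\]
and let $d_\bmu$ be this number for the flag type of $\bmu$. It equals
$(2g-2)n^2+2+\sum_j\dim\mathcal C_j$, the dimension of $\M_{\bmu,\bsig}$ when
this variety is not empty.
\end{notations}

\begin{definition}\label{def:generic}
A $k$-tuple of multisets of $n$ non-zero complex numbers is \emph{generic} if
the product of all $kn$ numbers is $1$, and if for $0<r<n$ no choice of $r$
numbers from each multiset has total product $1$. A $k$-tuple of conjugacy
classes is generic if its multisets of eigenvalues are. This does not depend
on the Jordan types.
\end{definition}

We consider symmetric functions in $k$ alphabets
$\mathbf x_1,\dots,\mathbf x_k$, with the Hall pairing $\langle\ ,\ \rangle$
and the notation of \cite{Mac}. Set
\[
h_\bfm=\prod_{j,a}h_{m^j_a}[\mathbf x_j],\qquad
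s_{\bmu'}=\prod_{j,i}s_{(\mu^{j,i})'}[\mathbf x_j],\qquad
K_{\brho',\bmu'}=\prod_{j,i}K_{(\rho^{j,i})',(\mu^{j,i})'},
\]
where $K_{\lambda,\nu}=\langle s_\lambda,h_\nu\rangle$ are the Kostka numbers.
If $\bfm$ is the flag type of $\bmu$, then by \cite[I.6]{Mac}
\begin{equation}\label{eq:kostka}
h_\bfm=\sum_{\brho\preceq\bmu}K_{\brho',\bmu'}\,s_{\brho'},
\qquad K_{\bmu',\bmu'}=1 .
\end{equation}
The function $\HH_n(z,w)$ of \cite{HLV} is the coefficient of $T^n$ in
\[
(z^2-1)(1-w^2)\Log\sum_\lambda T^{|\lambda|}
\prod_{\square\in\lambda}
\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}
\prod_{j=1}^k\tilde H_\lambda[\mathbf x_j;z^2,w^2].
\]
Here $\lambda$ runs over all partitions, $a$ and $l$ are the arm and the leg
of the box, $\tilde H_\lambda$ is the modified Macdonald polynomial and $\Log$
is the plethystic logarithm. We will not need this explicit expression.

\subsection{Character varieties with flags}\label{sec:flags}

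Let $\bfm$ be a flag type, and let $\tau=(\tau^j_a)$ be non-zero complex
numbers, not necessarily distinct. Assume that they are generic when
$\tau^j_a$ is counted $m^j_a$ times. Let $\Rt(\bfm,\tau)$ be the variety of
solutions of \eqref{eq:relation} in $\GL_n$ together with flags
$0=F^j_0\subset F^j_1\subset\cdots\subset\C^n$ such that
\[
\dim F^j_a/F^j_{a-1}=m^j_a,\qquad (X_j-\tau^j_a)F^j_a\subset F^j_{a-1}.
\]
All these solutions are irreducible: taking the determinant of
\eqref{eq:relation} on a proper non-zero invariant subspace would contradict
genericity. The irreducible tuples in $\GL_n^{2g+k}$ form a principal
$\PGL_n$-bundle over their quotient variety. Hence $\Rt(\bfm,\tau)$ is also a
principal bundle over the locally compact Hausdorff space
\[
\Mt(\bfm,\tau)=\Rt(\bfm,\tau)/\PGL_n ,
\]
and the same holds when $\tau$ varies in a family. Two cases matter.
\begin{itemize}
\item Suppose that $\tau^j_1,\tau^j_2,\dots$ are distinct for each $j$. Then
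$X_j$ is semisimple and $F^j_a$ is the sum of its first $a$ eigenspaces. So
$\Mt(\bfm,\tau)$ is a character variety with semisimple classes, whose
eigenvalues have multiplicities $\bfm$.
\item Suppose that $\bfm$ is the flag type of $\bmu$, and that
$\tau^j_a=\sigma^j_i$ when $m^j_a$ comes from $(\mu^{j,i})'$. Then
$\Mt(\bfm,\tau)$ is Letellier's resolution of $\M_{\bmu,\bsig}$. We denote it
by $\Mt_{\bmu,\bsig}$.
\end{itemize}

\subsection{The theorems of Mellit and Letellier}

\begin{theorem}[{Mellit \cite[Theorem 7.12]{Mel}}]\label{th:mellit}
Let $\M_{\mathcal S}$ be the character variety of a generic $k$-tuple
$\mathcal S$ of semisimple classes whose eigenvalues have multiplicities
$\bfm$. Then
\[
P_c(\M_{\mathcal S},v)=v^{d(\bfm)}\left\langle h_\bfm,\HH_n(-1,v)\right\rangle .
\]
\end{theorem}

We have stated it in the normalization of \cite{HLV}. We need it only for
eigenvalues of modulus one.

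\begin{theorem}[{Letellier \cite[Theorem 5.4]{Let}}]\label{th:letellier}
For generic classes,
\[
H_c^{i+d_\bmu}(\Mt_{\bmu,\bsig})\cong\bigoplus_{\brho\preceq\bmu}
IH_c^{i+d_\brho}(\M_{\brho,\bsig})^{\oplus K_{\brho',\bmu'}} .
\]
\end{theorem}

This is the Springer decomposition of the resolution. Letellier expresses the
multiplicities through induced sign representations of symmetric groups, and
Young's rule turns them into Kostka numbers. If $\M_{\bmu,\bsig}$ is empty,
both sides vanish.

\section{Comparison of a resolution with a semisimple character variety}
\label{sec:comparison}

This section proves the following statement, without using
Theorems \ref{th:mellit} and \ref{th:letellier}.

\begin{theorem}\label{th:comparison}
Let $(\bmu,\bsig)$ describe generic classes and let $\bfm$ be the flag type of
$\bmu$. There is a generic $k$-tuple $\mathcal S$ of semisimple classes, with
eigenvalues of modulus one and multiplicities $\bfm$, such that
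$H^*_c(\Mt_{\bmu,\bsig})\cong H^*_c(\M_{\mathcal S})$ as graded vector spaces.
\end{theorem}

\subsection{The space of exponents}

Put $\ee(u)=\exp(-2\pi\sqrt{-1}\,u)$ and
$\bfm\cdot\zeta=\sum_{j,a}m^j_a\zeta^j_a$. Choose a real number $c$ such that
every $\sigma^j_i$ lies in the image under $\ee$ of the strip
\[
\mathbb S=\{u\in\C\mid c<\Ree u<c+1\}.
\]
Then $\Mt_{\bmu,\bsig}=\Mt(\bfm,\ee(\zeta^\circ))$ for a family $\zeta^\circ$
with entries in $\mathbb S$, and $\bfm\cdot\zeta^\circ$ is an integer. Let
\[
\Xi=\{\xi=(\xi^j_a)\mid\bfm\cdot\xi=0\}.
\]
Let $\Lambda$ be the set of $\zeta\in\zeta^\circ+\Xi$ with entries in
$\mathbb S$ such that $\ee(\zeta)$ is generic. The last condition says that
\begin{equation}\label{eq:generic}
\bfb\cdot\zeta\notin\Z
\end{equation}
whenever $0\le b^j_a\le m^j_a$ are integers and $\sum_a b^j_a$ is independent
of $j$ and different from $0$ and $n$. For $\zeta\in\Lambda$ we write
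$\Mt_\zeta=\Mt(\bfm,\ee(\zeta))$.

\begin{lemma}\label{lem:exponents}
Any two points of $\Lambda$ are joined by a polygonal path in $\Lambda$.
Moreover $\Lambda$ contains a real point $\zeta$ such that
$\zeta^j_1,\zeta^j_2,\dots$ are distinct for each $j$.
\end{lemma}

\begin{proof}
The points of $\zeta^\circ+\Xi$ with entries in $\mathbb S$ form a convex open
set $\Omega$. Real parts are bounded on $\Omega$, so \eqref{eq:generic}
removes only finitely many complex affine subspaces. They are proper, since
they miss $\zeta^\circ$. Hence $\Lambda$ is open and connected, which gives
the first claim. The equations $\zeta^j_a=\zeta^j_{a'}$, for $a\ne a'$, also
define proper subspaces of $\zeta^\circ+\Xi$. Finally $\Omega$ contains the
real point $\Ree\zeta^\circ$, so its real points are Zariski dense in
$\zeta^\circ+\Xi$. One of them avoids all these subspaces.
\end{proof}

\subsection{Parabolic connections}

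Let $D=p_1+\dots+p_k$. A \emph{parabolic bundle} $(E,F)$ is a holomorphic
vector bundle of rank $n$ on $\Sigma$ with flags $F^j$ of type $\bfm$ in the
fibres $E_{p_j}$. There are no weights. We write
$\gr^j_a=F^j_a/F^j_{a-1}$. A \emph{parabolic connection with exponents
$\zeta$} is a parabolic bundle with a logarithmic connection
$\nabla:E\to E\otimes\Omega^1(D)$ whose residue at $p_j$ preserves $F^j$ and
acts on $\gr^j_a$ by the scalar $\zeta^j_a$. A \emph{framing} is a basis of
the fibre at a fixed base point $x_0\notin D$.

Let $\Rt$ be the reduced complex space of pairs formed by $\zeta\in\Lambda$
and a point of $\Rt(\bfm,\ee(\zeta))$. We recall how Deligne's extension
\cite{Del} identifies its points with framed parabolic connections. Choose
disjoint coordinate discs $\Delta_j=\{|z|<2\}$ centred at the $p_j$. Choose
paths from $x_0$ to the points $z=1$, in such a way that the unit circles give
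the generators of the fundamental group corresponding to the $X_j$.

A point $y\in\Rt$ defines a flat bundle on $\Sigma\setminus D$ with fibre
$\C^n$ at $x_0$. There is a unique matrix $N_j$ with spectrum in $\mathbb S$
such that $\ee(N_j)=X_j$. It is given by holomorphic functional calculus, so
it depends holomorphically on $X_j$, preserves $F^j$ and acts on $\gr^j_a$ by
$\zeta^j_a$. The connection $d+N_j\,dz/z$ on the trivial bundle over
$\Delta_j$ has monodromy $X_j$. Glue it to the flat bundle so that, at $z=1$,
the standard basis is the one transported from $x_0$. Put the flag $F^j$ in
the fibre $\C^n$ at $p_j$. We get a framed parabolic connection
$(E_y,F_y,\nabla_y)$ with exponents $\zeta$. The gluing matrices $z^{-N_j}$
are holomorphic in $y$, so the $E_y$ form a holomorphic vector bundle on
$\Rt\times\Sigma$. The action of $\GL_n$ on $\Rt$ changes the framing.

\begin{lemma}[Riemann--Hilbert correspondence]\label{lem:RH}
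A framed parabolic connection with exponents in $\Lambda$ is isomorphic to
$(E_y,F_y,\nabla_y)$ for a unique $y\in\Rt$, by a unique isomorphism. If it
depends continuously on parameters, then so do $y$ and the isomorphism.
\end{lemma}

Continuity refers to locally uniform convergence in local trivializations. The
lemma is classical; we include the proof for the sake of the last assertion.

\begin{proof}
Near $p_j$ write $\nabla=d+C(z)\,dz/z$ with $C=\sum_s C_sz^s$. A gauge
transformation $P=\Id+\sum_{q\ge1}P_qz^q$ brings $\nabla$ to $d+C_0\,dz/z$
exactly when $zP'+CP=PC_0$, that is
\[
(q+\ad C_0)P_q=-\sum_{s=1}^qC_sP_{q-s}\qquad(q\ge1).
\]
The spectrum of $C_0$ lies in $\mathbb S$, so each $q+\ad C_0$ is invertible.
Locally uniformly in the parameters we have bounds
$\|(q+\ad C_0)^{-1}\|\le M/q$ and $\|C_s\|\le M\varepsilon^{-s}$. By
induction, $P$ is majorized by the series $(1-z/\varepsilon)^{-M^2}$. It
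therefore converges near $0$ and depends continuously on the parameters.

The resulting isomorphism with $d+C_0\,dz/z$ extends to $\Delta_j$ by parallel
transport. After a constant change of basis, this trivialization agrees at
$z=1$ with the basis transported from $x_0$. Then $\ee(C_0)$ is the monodromy
$X_j$, so $C_0=N_j$. Thus $(E,\nabla)$ is obtained from its monodromy by the
gluing above. Its exponents, its monodromy and its flags, read in these
trivializations, give the point $y$. Every step is continuous in the
parameters.

An isomorphism between the framed connections of $y$ and $y'$ forces the
monodromies to be equal. It is then the identity, being flat and equal to the
identity at $x_0$. So the flags and the exponents agree too.
\end{proof}

\subsection{Higgs fields with prescribed residues}

For a parabolic bundle $(E,F)$, let $\mathcal H(E,F)$ be the sheaf of sections
of $\End E\otimes\Omega^1(D)$ whose residue at each $p_j$ preserves $F^j$ and
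acts by a scalar on each $\gr^j_a$. For a global section $\phi$, let
$\res\phi$ be the family of these scalars. If $\nabla$ has exponents $\zeta$,
then $\nabla+\phi$ is a parabolic connection with exponents
$\zeta+\res\phi$.

\begin{lemma}\label{lem:higgs}
If $(E,F)$ carries a parabolic connection with exponents $\zeta\in\Lambda$,
then $\res$ maps $H^0(\Sigma,\mathcal H(E,F))$ onto $\Xi$.
\end{lemma}

\begin{proof}
The image lies in $\Xi$, by the residue theorem for $\tr\phi$.

Let $\mathcal P\subset\End E$ be the sheaf of endomorphisms preserving the
flags, and let $\mathcal N\subset\mathcal P$ be the subsheaf acting by zero on
all the $\gr^j_a$. Taking residues gives an exact sequence
\[
0\to\mathcal N\otimes\Omega^1(D)\to\mathcal P\otimes\Omega^1(D)
\to\bigoplus_{j,a}\End(\gr^j_a)\to0 .
\]
The trace pairing identifies $\mathcal N(D)$ with the dual of $\mathcal P$. By
Serre duality, $H^1(\mathcal N\otimes\Omega^1(D))$ is therefore dual to
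$H^0(\mathcal P)$. The obstruction to lifting $\xi\in\Xi$ to a global section
is the linear form on $H^0(\mathcal P)$ given by
\begin{equation}\label{eq:obstruction}
f\longmapsto\sum_j\Res_{p_j}\tr(\phi_jf)=\sum_{j,a}\xi^j_a\tr(f\mid\gr^j_a),
\end{equation}
where $\phi_j$ is any lift of $\xi$ near $p_j$.

Let $f\in H^0(\mathcal P)$. Its characteristic polynomial is constant, since
$\Sigma$ is compact. Let $\alpha$ be an eigenvalue, and let $\varpi$ be the
spectral projector onto the generalized eigenbundle $E'$ for $\alpha$. It is a
polynomial in $f$, so it preserves the flags. Let $b^j_a$ be its rank on
$\gr^j_a$, so that $\sum_ab^j_a=\rank E'$ for each $j$. Now $\varpi\nabla$ is
a logarithmic connection on $E'$, and the residue formula for the degree gives
\[
-\deg E'=\sum_j\tr(\varpi\Res_{p_j}\nabla)=\bfb\cdot\zeta .
\]
By \eqref{eq:generic} we must have $E'=E$. So $f-\alpha$ is nilpotent, and the
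value of \eqref{eq:obstruction} at $f$ is $\alpha\,\bfm\cdot\xi=0$.
\end{proof}

\subsection{Translation of connections}

\begin{proposition}\label{prop:segment}
If the segment $\{\zeta+t\xi\mid0\le t\le1\}$ lies in $\Lambda$, then
$H^*_c(\Mt_\zeta)\cong H^*_c(\Mt_{\zeta+\xi})$.
\end{proposition}

\begin{proof}
We may assume $\xi\neq0$. Note that $\xi\in\Xi$. Let $Y$ be the part of
$\Rt/\PGL_n$ lying over the segment, with its projection $t:Y\to[0,1]$. For a
space over $[0,1]$, we denote by $|_J$ the part lying over $J\subset[0,1]$.

\emph{Adding a Higgs field.}
The sheaves $\mathcal H_y=\mathcal H(E_y,F_y)$ form a holomorphic vector
bundle on $\Rt\times\Sigma$: in local bases adapted to the flags, the
conditions defining them do not depend on $y$. The dimension of
$H^0(\mathcal H_y)$ does not depend on the framing. Let $Y_r\subset Y$ be the
locus where it equals $r$. By Theorem \ref{th:grauert}, the union
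$Y_{\le r}=Y_0\cup\dots\cup Y_r$ is open in $Y$, and $Y_r$ is closed in
$Y_{\le r}$.

By the same theorem, the spaces $H^0(\mathcal H_y)$ form a vector bundle over
the preimage of $Y_r$ in $\Rt$. By Lemma \ref{lem:higgs}, $\res$ maps it onto
the trivial bundle with fibre $\Xi$. Hence the pairs $(y,\phi)$ with
$\res\phi=\xi$ form an affine bundle. It is $\PGL_n$-equivariant, so it
descends to an affine bundle
\[
Z_r\longrightarrow Y_r .
\]
By Lemma \ref{lem:RH}, the points of $Z_r$ are the isomorphism classes of
quadruples $(E,F,\nabla,\phi)$ such that the exponents of $\nabla$ lie on the
segment, $\res\phi=\xi$, and $\dim H^0(\mathcal H(E,F))=r$.

\emph{The space $Z_r$ is a product.}
The last two conditions do not involve $\nabla$. So we have a bijection
\begin{equation}\label{eq:product}
Z_r|_{\{0\}}\times[0,1]\longrightarrow Z_r,\qquad
\big((E,F,\nabla,\phi),t\big)\longmapsto(E,F,\nabla+t\phi,\phi)
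\end{equation}
over $[0,1]$, whose inverse subtracts $t\phi$. Both maps are continuous.
Indeed, by Lemma \ref{lem:RH}, the point $y'\in\Rt$ representing
$(E_y,F_y,\nabla_y\pm t\phi)$ and the isomorphism $E_y\cong E_{y'}$ depend
continuously on $(y,\phi,t)$. Hence so does $\phi$, viewed as a section of
$\mathcal H_{y'}$. The construction commutes with changes of framing, so it
passes to the quotient.

\emph{Conclusion.}
Let $J$ be $[0,1)$ or $(0,1]$. By \eqref{eq:product} and (H4), we have
$H^*_c(Z_r|_J)=0$. By (H3), $H^*_c(Y_r|_J)=0$. By (H1) and induction on $r$,
$H^*_c(Y_{\le r}|_J)=0$. By (H2), $H^*_c(Y|_J)=0$. The complement of $Y|_J$ in
$Y$ is the fibre over the missing endpoint. So (H1) shows that both
restriction maps
\[
H^*_c(\Mt_\zeta)\longleftarrow H^*_c(Y)\longrightarrow H^*_c(\Mt_{\zeta+\xi})
\]
are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comparison}]
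Let $\zeta$ be the real point given by Lemma \ref{lem:exponents}, and join it
to $\zeta^\circ$ by a polygonal path in $\Lambda$. Proposition
\ref{prop:segment} gives $H^*_c(\Mt_{\bmu,\bsig})\cong H^*_c(\Mt_\zeta)$. The
numbers $\ee(\zeta^j_a)$ are generic and have modulus one. For each $j$ they
are distinct, because $\ee$ is injective on $\mathbb S$. By Section
\ref{sec:flags}, $\Mt_\zeta$ is a character variety $\M_{\mathcal S}$ of the
required kind.
\end{proof}

\section{The Poincar\'e polynomial for intersection cohomology}
\label{sec:computation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\bfm$ be the flag type of $\bmu$. Applying in turn Theorems
\ref{th:letellier}, \ref{th:comparison} and \ref{th:mellit}, and then
\eqref{eq:kostka}, we obtain
\begin{align*}
\sum_{\brho\preceq\bmu}K_{\brho',\bmu'}\,v^{-d_\brho}P_c(\M_{\brho,\bsig},v)
&=v^{-d_\bmu}P_c(\Mt_{\bmu,\bsig},v)
=v^{-d(\bfm)}P_c(\M_{\mathcal S},v)\\
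&=\left\langle h_\bfm,\HH_n(-1,v)\right\rangle
=\sum_{\brho\preceq\bmu}K_{\brho',\bmu'}
\left\langle s_{\brho'},\HH_n(-1,v)\right\rangle .
\end{align*}
The classes described by $(\brho,\bsig)$ are generic for every
$\brho\preceq\bmu$. By induction on the dominance order, the terms with
$\brho\ne\bmu$ are the same in the first and last sums. Since
$K_{\bmu',\bmu'}=1$, what remains is
\[
v^{-d_\bmu}P_c(\M_{\bmu,\bsig},v)=\left\langle s_{\bmu'},\HH_n(-1,v)\right\rangle .
\qedhere
\]
\end{proof}

\begin{remark}
The argument does not produce the diffeomorphism of \cite{Bal}. That paper
also deduces from Theorem \ref{th:main} the traces of a relative Weyl group on
$H^*_c(\Mt_{\bmu,\bsig})$, and uses the diffeomorphism to carry this action to
$H^*_c(\M_{\mathcal S})$. The isomorphism of Theorem \ref{th:comparison}
serves that purpose as well.
\end{remark}

\end{document}
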